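\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\convd}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\kmle}{\kappa_{\mathrm{MLE}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{The Asymptotic Distribution of the MLE in High-Dimensional\\ Logistic Models: Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

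\begin{abstract}
We determine the distribution of the logistic maximum likelihood estimate (MLE), with or without an intercept, when the number $p$ of covariates is proportional to the sample size $n$. Earlier results on its coordinates cover only asymptotically negligible coefficients. We remove this restriction. For Gaussian covariates with any covariance $\Sigma$, and throughout the region where the MLE exists, any $m$ linear contrasts of $\sqrt n(\hat\beta-\alpha_\star\beta)$ are within $O(\sqrt{m/n})$ in total variation of the same contrasts of a centered Gaussian vector. Its covariance is $\sigma_\star^2\Sigma^{-1}$ plus an explicit rank-one term in the direction of $\beta$. The proof starts from an exact finite-sample formula for the density of the MLE. We also complete the proof of a conjecture of Zhao, Sur and Cand\`es on models with an intercept, and give data-driven confidence intervals for coefficients of any size. Finally, for a delocalized signal, we extend the limit theorem to covariates built from independent sub-Gaussian variables.
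\end{abstract}

\section{Introduction}

Logistic regression is the default tool for relating a binary outcome to covariates, and the p-values and confidence intervals it produces rest on the large-sample theory of the maximum likelihood estimate (MLE). When the number $p$ of covariates is fixed, this theory gives a normal approximation for every coefficient, large or small. Our aim is a theory with the same feature when $p$ is proportional to the sample size $n$.

\subsection{High-dimensional maximum-likelihood theory}

Suppose the covariates are $\N(0,\Sigma)$, and put $\Theta=\Sigma^{-1}$, $\tau_j^2=1/\Theta_{jj}$, $\kappa=p/n$ and $\gamma^2=\beta^\top\Sigma\beta$. Cand\`es and Sur \cite{CS} located the region in which the MLE exists. Sur and Cand\`es \cite{SC} showed that inside it the MLE is inflated by a factor $\alpha_\star$ and is more variable than classical theory predicts. For models without an intercept, Zhao, Sur and Cand\`es \cite[Theorem 3.1]{ZSC} proved that
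\begin{equation}\label{eq:old}
T_j=\frac{\sqrt n(\hat\beta_j-\alpha_\star\beta_j)}{\sigma_\star/\tau_j}\convd\N(0,1)
\end{equation}
whenever $\sqrt n\,\tau_j\beta_j=O(1)$. Bellec \cite{Bellec} weakened the condition to $\tau_j\beta_j=o(1)$, which is the best we know of. Three questions raised in \cite{ZSC} remain.

\begin{enumerate}
\item \emph{Large coefficients.} In the simulations of \cite{ZSC}, the standard deviation of $T_j$ is about $1.36$ when $\tau_j\beta_j=\gamma/2$. The limit law in this case is unknown. Louart \cite{Louart} proves a central limit theorem for all contrasts of certain M-estimators, but requires a strongly convex loss and penalty, and centers at the unknown expectation.
\item \emph{Intercepts.} Conjecture 7.1 of \cite{ZSC} predicts the probability limits, the marginals and the likelihood ratio test (LRT) when an intercept is fitted. Park and Lee \cite{PL} recently obtained the first-order limits of this fit. They also prove a central limit theorem for the error of their estimates of prediction loss, a quantity from which the fluctuations along the signal cancel. Sterzinger \cite{Ster} treats a penalized estimator with an intercept.
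\item \emph{Non-Gaussian covariates.} Han \cite{Han} proves universality for regularized logistic regression and lists the unregularized MLE as an open case. The non-Gaussian results of \cite{PL} allow a fixed number of arbitrary covariates, and otherwise require the non-Gaussian covariates to have zero coefficients.
\end{enumerate}

\subsection{This paper}

Our main result, Theorem \ref{thm:main}, says that with or without an intercept, and with no condition on individual coefficients,
\begin{equation}\label{eq:V}
\sqrt n(\hat\beta-\alpha_\star\beta)\approx\N(0,\mathcal V),\qquad
\mathcal V=\sigma_\star^2\,\Theta+(\omega_\star^2-\sigma_\star^2)\,\frac{\beta\beta^\top}{\gamma^2}.
\end{equation}
The new constant $\omega_\star$ is explicit. For any $m$ linear contrasts, the error in total variation is $O(\sqrt{m/n})$, uniformly over $\Sigma$ and the direction of $\beta$. In particular, the variance of $T_j$ in the normal approximation is
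\begin{equation}\label{eq:varT}
1+\Big(\frac{\omega_\star^2}{\sigma_\star^2}-1\Big)\frac{\tau_j^2\beta_j^2}{\gamma^2}.
\end{equation}

We then prove the LRT part of the intercept conjecture (Theorem \ref{thm:lrt}), and construct valid confidence intervals for every contrast when all parameters are unknown (Theorem \ref{thm:ci}). Lastly, Theorem \ref{thm:univ} treats covariates that are linear images of independent sub-Gaussian variables, with a delocalized signal. The first-order limits are always universal there. The normal limit holds for every contrast if third moments vanish, and for sparse contrasts otherwise.

\subsection{Technical contributions}

For a large coefficient one needs the $n^{-1/2}$ fluctuations of the component of $\hat\beta$ along $\beta$, including their exact center. We obtain them from the Kac--Rice formula. Exact densities of this kind are classical for estimators in fixed dimension \cite{Skov}. In proportional dimension the formula has been used to find exponential growth rates and first-order limits \cite{MBB,AMS}. Our contribution is to evaluate it with no loss at all. It turns into the density of a sum of $n$ independent vectors in dimension at most five (Proposition \ref{prop:exact}), to which a local limit theorem applies.

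For universality we use a cumulant expansion \cite{LP} together with a delocalization bound, in the spirit of \cite{HS}. Two further ideas let us work at the scale of the fluctuations. We average derivative bounds over the entries of the design, and we handle skewness by first making a small block of columns Gaussian.

\section{An exact representation of the MLE}

Let $\rho(t)=\log(1+e^t)$, $\ell(t)=\rho(-t)$, $\psi=-\ell'$ and $D=\ell''$; these functions act on vectors entrywise. We observe independent pairs $(x_i,y_i)\in\R^p\times\{-1,1\}$ with
\[
\mathbb P(y_i=1\mid x_i)=\rho'(\beta_0+x_i^\top\beta).
\]
Until Section \ref{sec:univ}, $x_i\sim\N(0,\Sigma)$ with $\Sigma\succ0$. We treat two models together. When $k=2$ the intercept is fitted, and when $k=1$ it is zero and is not fitted. There are thus $N=p+k-1$ parameters. The symbols $\kappa=p/n$ and $\gamma^2=\beta^\top\Sigma\beta$ always denote finite-$n$ values. Estimators are set to zero when they do not exist, and the constants $c,C>0$ may change from line to line.

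\subsection{From dependent to independent covariates}

We begin with the reduction of \cite[Section 2]{ZSC}. Choose $L$ with $\Sigma=LL^\top$ and $L^\top\beta=\gamma e_1$, and write $L^{-1}x_i=(U_i,z_i^0)$. Set $z_i=y_iz_i^0$, and set $w_i=y_i(1,U_i)$ if $k=2$ and $w_i=y_iU_i$ if $k=1$. Then $z_i\sim\N(0,I_{p-1})$ is independent of $(y_i,U_i)$. Let $(\hat a,\hat b)$ minimize
\[
\cL(a,b)=\sum_{i=1}^n\ell(w_i^\top a+z_i^\top b),
\]
where $a=(a_0,a_1)$ if $k=2$ and $a=a_1$ if $k=1$. The MLE is given by $\hat\beta_0=\hat a_0$ and $L^\top\hat\beta=(\hat a_1,\hat b)$. Define
\[
\hat\eta_i=w_i^\top\hat a+z_i^\top\hat b,\qquad \hat s=\|\hat b\|,\qquad \hat\nu=\sqrt p/\|\psi(\hat\eta)\|,\qquad\hat\vartheta=(\hat a,\hat s,\hat\nu).
\]
Rotating all the $z_i$ rotates $\hat b$ and changes nothing else. Hence
\begin{equation}\label{eq:sphere}
L^\top\hat\beta=(\hat a_1,\hat s\,\Upsilon),
\end{equation}
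where $\Upsilon$ is uniform on the unit sphere of $\R^{p-1}$ and independent of $\hat\vartheta$ and $(y_i,U_i,\hat\eta_i)_{i\le n}$. It remains to find the law of $\hat\vartheta$.

\subsection{A scalar model}

Fix $\vartheta=(a,s,\nu)\in\R^k\times(0,\infty)^2$ and put $\lambda=s\nu$. Let $(Y,U,w)$ be distributed as $(y_1,U_1,w_1)$, and let $G\sim\N(0,1)$ be independent of it. Let $\eta$ be the unique solution of $\eta-\lambda\psi(\eta)=w^\top a+sG$, and set
\[
u=\nu\psi(\eta),\qquad g=G+u,\qquad \tilde w=(w,g),\qquad h=\frac{\lambda D(\eta)}{1+\lambda D(\eta)}.
\]
Thus $\eta=w^\top a+sg$ and $\partial u/\partial G=-h$. Given these variables, draw $B\sim\mathrm{Bernoulli}(h)$. We write $\E_\vartheta$ for expectation in this model, and define
\begin{equation}\label{eq:defs}
\Xi=\begin{pmatrix}wu\\ gu-\frac12(u^2-\kappa)\\ \frac12(u^2-\kappa)\end{pmatrix},\qquad
A=\begin{pmatrix}B\tilde w\tilde w^\top&-Bu\tilde w\\ Bu\tilde w^\top&(1-B)u^2\end{pmatrix},\qquad S=Gu+B.
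\end{equation}
Gaussian integration by parts gives $\E[Gu]=-\E h$ and $\E[G^2u^2]=\E u^2-2\E[Guh]$. Therefore, for every $\vartheta$,
\begin{equation}\label{eq:S}
\E_\vartheta S=0,\qquad \var_\vartheta S=\E_\vartheta u^2+\E_\vartheta h.
\end{equation}

\subsection{The density of the MLE}

Call a real function $\phi(y,U,\eta)$ \emph{admissible} if it is $C^1$ in $\eta$ and $|\phi|+|\partial_\eta\phi|\le C(1+|U|+|\eta|)^C$. For such a $\phi$ and $|\xi|\le1$, take $n$ independent copies of the scalar model and put $\Phi=\exp(\ii\xi\sum_i\phi(Y_i,U_i,\eta_i))$. Let $\hat\Phi$ be the same expression evaluated at $(y_i,U_i,\hat\eta_i)$.

\begin{prop}\label{prop:exact}
Let $n\ge150$ and $3\le p\le n-2$. The complex measure
\[
\E_\vartheta\Big[\Phi\,\det\Big(\sum_iA_i\Big);\ \sum_iB_i=N,\ \sum_i\Xi_i\in dx\Big]
\]
has a continuous density on $\R^{k+2}$. Let $q_\Phi(\vartheta)$ be its value at $x=0$. For every continuous $\chi$ with compact support in $\R^k\times(0,\infty)^2$,
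\[
\E\big[\chi(\hat\vartheta)\hat\Phi;\ \text{the MLE exists}\big]=C_p\int\chi(\vartheta)\frac{q_\Phi(\vartheta)}{s^{k+1}\nu}\,d\vartheta,
\qquad C_p=2^{p/2}\,\Gamma(p/2)\,e^{p/2}p^{1-p/2}.
\]
\end{prop}

The case $\Phi=1$ is the exact density of $\hat\vartheta$. The proof is in Appendix \ref{app:exact}.

\section{The asymptotic distribution of the MLE in high dimensions}

\subsection{Existence of the MLE}

The threshold of \cite{CS} is
\[
\kmle(\beta_0,\gamma)=\inf_{t\in\R^k}\E(w^\top t+G)_-^2\le\tfrac12,
\]
and above it the MLE asymptotically fails to exist. Every nonzero linear form in $w$ is negative with positive probability, so the infimum may be taken over a locally bounded set of $t$, and $\kmle$ is positive and continuous. We work in the whole region
\[
\cR=\{(\kappa,\beta_0,\gamma):\gamma\ge0,\ 0<\kappa<\kmle(\beta_0,\gamma)\},
\]
with $\beta_0=0$ when $k=1$. By \eqref{eq:S}, the equation $\E_\vartheta\Xi=0$ is equivalent to
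\begin{equation}\label{eq:system}
\E_\vartheta[wu]=0,\qquad\E_\vartheta u^2=\kappa,\qquad\E_\vartheta h=\kappa.
\end{equation}
Put $s^2=\kappa\sigma^2$ and $a_1=\alpha\gamma$, and write out the two values of $Y$. For $\gamma>0$, \eqref{eq:system} becomes the system of \cite{SC} if $k=1$, and that of \cite[Conjecture 7.1]{ZSC} if $k=2$.

The first assertion of the next lemma is known \cite{KB,PL}. We include a short version of the Hilbert space argument of \cite{MRSY,KB}.

\begin{lemma}\label{lem:system}
On $\cR$, the system \eqref{eq:system} has a unique solution $\vartheta_\star=(a_\star,s_\star,\nu_\star)$, which is smooth in $(\kappa,\beta_0,\gamma)$. Write $\E_\star=\E_{\vartheta_\star}$, $\bar A=\E_\star A$ and $\lambda_\star=s_\star\nu_\star$. Then $\det\bar A>0$, and the Jacobian of $\vartheta\mapsto\E_\vartheta\Xi$ at $\vartheta_\star$ is
\begin{equation}\label{eq:J}
J=\bar A\,\diag(-1/s_\star,\dots,-1/s_\star,1/\nu_\star).
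\end{equation}
Moreover $a_{1\star}=\alpha_\star\gamma$, where $\alpha_\star:=(\lambda_\star/\kappa)\,\E_\star[\psi(\eta)\psi(Y(\beta_0+\gamma U))]>0$.
\end{lemma}

\begin{proof}
\emph{Existence.} Minimize $\E\ell(w^\top a+sg)$ over $a$, $s\ge0$ and $g$ in the weakly compact ball $\{\|g-G\|_{L^2}\le\sqrt\kappa\}$. Suppose a minimizing sequence has $|(a,s)|\to\infty$. Divide by $|(a,s)|$, pass to a weak limit, and use $\ell(t)\ge t_-$. This gives $(\bar a,\bar s)\ne0$ and $\bar g$ in the ball with $w^\top\bar a+\bar s\bar g\ge0$ almost surely. The case $\bar s=0$ is impossible. If $\bar s>0$, then $|\bar g-G|\ge(w^\top\bar a/\bar s+G)_-$, contradicting $\kappa<\kmle$. So a minimizer exists by weak lower semicontinuity.

Let $\psi=\psi(w^\top a+sg)$ at the minimizer, and $\nu=\sqrt\kappa/\|\psi\|_{L^2}$. If $s=0$, the choice $g=G+\nu\psi$ makes the derivative in $s$ equal to $-\nu\E\psi^2<0$. Hence $s>0$. Optimality in $g$ then says that $g$ maximizes $\E[\psi\,\cdot\,]$ over the ball, that is, $g=G+\nu\psi$. Optimality in $(a,s)$ gives $\E[\tilde w\psi]=0$. Together these are $\E_\vartheta\Xi=0$.

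\emph{Uniqueness.} Given two solutions, $\E[\psi(\eta)\eta]=0$ and $\E[\psi(\eta)\eta']=s'\E[\psi(\eta)g']\le s'\E[\psi(\eta)g]=0$. By convexity $\E\ell(\eta')\ge\E\ell(\eta)$, strictly unless $\eta=\eta'$. By symmetry $\eta=\eta'$. Then $\nu=\nu'$ and $g=g'$, and $(a,s)=(a',s')$ because $\E\tilde w\tilde w^\top\succ0$.

\emph{The Jacobian.} Differentiating at fixed $(w,G)$ gives
\[
d\Xi=\binom{\tilde w}{u}du,\qquad du=-\frac hs\,\tilde w^\top d(a,s)+\frac{(1-h)u}{\nu}\,d\nu .
\]
Since $\E_\star[u\tilde w]=0$, we obtain \eqref{eq:J}. The symmetric part of $\bar A$ is positive definite, so $\det\bar A>0$. Smoothness follows from the implicit function theorem. Finally, integration by parts in $U$ turns $\E_\star[YUu]=0$ into $\kappa a_{1\star}/s_\star=\gamma\,\E_\star[u\,\psi(Y(\beta_0+\gamma U))]$.
\end{proof}

\subsection{Fluctuations of the scalar parameters}

By \eqref{eq:S} and \eqref{eq:system}, $\var_\star S=2\kappa$. For a random vector $f$ in the scalar model, let
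\[
\cov_S(f)=\cov_\star(f)-\frac1{2\kappa}\cov_\star(f,S)\cov_\star(S,f)
\]
be its covariance after regression on $S$. Define
\begin{equation}\label{eq:Omega}
\Omega=J^{-1}\cov_S(\Xi)J^{-\top},\qquad\omega_\star^2=\Omega_{a_1a_1},\qquad\sigma_\star^2=s_\star^2/\kappa.
\end{equation}
The entries of $J$ and $\cov_S(\Xi)$ are two-dimensional Gaussian integrals. By Lemma \ref{lem:cf} below, $\Omega\succ0$.

\begin{theorem}\label{thm:scalar}
\emph{(i)} Let $\mathcal K\subset\cR$ be compact. There is a constant $C$ such that, whenever $(\kappa,\beta_0,\gamma)\in\mathcal K$, the MLE exists with probability at least $1-C/\sqrt n$ and
\[
\tv\big(\sqrt n(\hat\vartheta-\vartheta_\star),\ \N(0,\Omega)\big)\le C/\sqrt n.
\]
\emph{(ii)} Suppose $(\kappa,\beta_0,\gamma)$ converges in $\cR$. Let $\phi_n\to\phi$ pointwise, all admissible with one constant, and put $\dot\phi=\nabla_\vartheta\E_\vartheta\phi|_{\vartheta_\star}$. Then
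\[
\sqrt n\begin{pmatrix}\hat\vartheta-\vartheta_\star\\ \frac1n\sum_i\phi_n(y_i,U_i,\hat\eta_i)-\E_\star\phi_n\end{pmatrix}\convd
\N\left(0,\ \cov_S\begin{pmatrix}-J^{-1}\Xi\\ \phi-\dot\phi^\top J^{-1}\Xi\end{pmatrix}\right),
\]
with the covariance evaluated at the limiting parameters.
\end{theorem}

Thus $\hat\vartheta$ fluctuates like the solution of the estimating equation $\sum_i\Xi_i=0$, conditioned on $\sum_iS_i=0$. The proof is in Appendix \ref{app:scalar}.

\subsection{Marginals of the MLE}

We can now state the main result. When $\gamma=0$, the terms containing $\beta/\gamma$ are read as zero.

\begin{theorem}\label{thm:main}
Let $\mathcal K\subset\cR$ be compact, and let $\mathcal V$ be as in \eqref{eq:V}. There is a constant $C=C(\mathcal K)$ such that for all $n,p,\Sigma,\beta_0,\beta$ with $(\kappa,\beta_0,\gamma)\in\mathcal K$, all $m\ge1$ and all $M\in\R^{m\times p}$,
\[
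\tv\Big(\sqrt n\,M(\hat\beta-\alpha_\star\beta),\ \N(0,M\mathcal VM^\top)\Big)\le C\sqrt{m/n}.
\]
If $k=2$, the bound also holds jointly with $\sqrt n(\hat\beta_0-a_{0\star})$. The corresponding Gaussian coordinate has variance $\Omega_{a_0a_0}$, and covariance $\Omega_{a_0a_1}M\beta/\gamma$ with the other coordinates.
\end{theorem}

\begin{proof}
Let $d=p-1$. We may assume $m\le d/2$ and $n$ large. By \eqref{eq:sphere} and a rotation, $(\hat\beta_0,M\hat\beta)$ is a linear function of $(\hat a,\hat s\,\Upsilon_{1:m})$. We make three replacements.

First, by Theorem \ref{thm:scalar}(i), we replace $(\hat a,\hat s)$ by its Gaussian approximation $(a^\circ,s^\circ)$, at cost $C/\sqrt n$.

Second, by \cite[Theorem 1]{DF}, $\sqrt d\,\Upsilon_{1:m}$ is within $2(m+3)/(d-m-3)$ of $\N(0,I_m)$ in total variation. This replacement costs $Cm/n$.

Third, given $(a^\circ,s^\circ)$, the vector $\sqrt n\,s^\circ\Upsilon_{1:m}$ has now become $\N(0,r^2\sigma_\star^2I_m)$, where $r=(s^\circ/s_\star)\sqrt{p/d}$. Pinsker's inequality gives $\tv(\N(0,r^2I_m),\N(0,I_m))\le C\sqrt m\,|r-1|$. Since $\E|r-1|\le C/\sqrt n$, we may set $r=1$ at cost $C\sqrt{m/n}$.

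The resulting covariance for $\sqrt n\hat\beta$ is $L^{-\top}\diag(\omega_\star^2,\sigma_\star^2I_d)L^{-1}$. For $\gamma>0$ this equals $\mathcal V$, because $L^{-\top}e_1=\beta/\gamma$. For $\gamma=0$, the variable $YU$ is standard normal and independent of $(Y,G,B)$. The row and column of $\bar A$ and of $\cov_S(\Xi)$ indexed by $a_1$ then vanish except for a diagonal entry $\kappa$. Hence $\omega_\star=\sigma_\star$ and $\Omega_{a_0a_1}=0$.
\end{proof}

The normal approximation therefore holds for any $o(n)$ coordinates at once. For the entire vector, \eqref{eq:sphere} and Theorem \ref{thm:scalar}(i) give the law up to $C/\sqrt n$. Note that $\alpha_\star$ is evaluated at the finite-$n$ values of $(\kappa,\beta_0,\gamma)$. Its limit may be used instead for a coordinate with $\sqrt n\,\tau_j\beta_j=O(1)$, which recovers \eqref{eq:old}.

\subsection{Condition on the regression coefficients}

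By Theorem \ref{thm:main}, \eqref{eq:old} holds if and only if \eqref{eq:varT} tends to one. So the condition $\tau_j\beta_j=o(1)$ of \cite{Bellec} is necessary whenever $\omega_\star\ne\sigma_\star$ in the limit. This does occur.

\begin{prop}\label{prop:gap}
For every $\beta_0$ and $\gamma>0$, we have $\omega_\star>\sigma_\star$ for all sufficiently small $\kappa$.
\end{prop}

\begin{proof}
In the variables $(a,\sigma,\bar\lambda)$, with $s=\sqrt\kappa\,\sigma$ and $\lambda=\kappa\bar\lambda$, the system reads
\[
\E[w\psi]=0,\qquad\bar\lambda^2\E\psi^2=\sigma^2,\qquad\E[\bar\lambda D/(1+\kappa\bar\lambda D)]=1.
\]
It is smooth in $\sqrt\kappa$. At $\kappa=0$ it is solved by the true value of $a$ and $\bar\lambda=\sigma^2=\sigma_0^2:=1/\E\rho''(\beta_0+\gamma U)$, with an invertible block-triangular Jacobian. Hence $\sigma_\star\to\sigma_0$, $u\sim\sqrt\kappa\,\sigma_0\psi$ and $h\sim\kappa\sigma_0^2D$.

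Let $\mathcal I=\E[\rho''(\beta_0+\gamma U)ww^\top]$. Then $\bar A/\kappa\to\diag(\sigma_0^2\mathcal I,1,1)$. The matrix $\cov_S(\Xi)/\kappa$ is bounded. Its leading block tends to $\sigma_0^2\mathcal I$, since $\cov_\star(wu,S)=-\E_\star[huw]=O(\kappa^{3/2})$. Thus $\Omega_{aa}\to\mathcal I^{-1}$, and $\omega_\star^2/\sigma_\star^2$ tends to the reciprocal of the variance of the density proportional to $\rho''(\beta_0+\gamma t)e^{-t^2/2}$. The negative logarithm of this density has second derivative $1+2\gamma^2\rho''(\beta_0+\gamma t)>1$. By the Brascamp--Lieb inequality \cite{BL}, the variance is less than one.
\end{proof}

\section{The distribution of the LRT}

Let $\mathrm{LLR}$ be the log-likelihood ratio for the hypothesis that $m$ given coordinates of $\beta$ vanish.

\begin{theorem}\label{thm:lrt}
Let $m$ be fixed, and suppose $(\kappa,\beta_0,\gamma)$ converges in $\cR$. Under the null,
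\[
\frac{\lambda_\star}{\kappa\sigma_\star^2}\,2\,\mathrm{LLR}\convd\chi^2_m .
\]
\end{theorem}

For $k=1$ this is \cite[Theorem 4.1]{ZSC}. For $k=2$, together with Theorems \ref{thm:scalar} and \ref{thm:main}, it proves \cite[Conjecture 7.1]{ZSC}, where $\sigma(n)=\hat s$ is to be normalized as in Lemma 3.1 of that paper. We need a curvature bound modeled on \cite{SCC}.

\begin{lemma}\label{lem:curv}
Let $Z\in\R^{n\times p}$ have independent centered entries with unit variance and bounded sub-Gaussian norms, and let $p/n\le\frac12-c_0$. Let $X$ be $Z$ or $(\mathbf 1,Z)$. For each $M$, with probability at least $1-Ce^{-cn}$, every $X'$ with $\|X'-X\|\le2\log n$ satisfies
\[
\|X'\|\le C\sqrt n,\qquad X'^\top\diag(D(X't))X'\succeq cnI\quad\text{for all }\|t\|\le M.
\]
\end{lemma}

\begin{proof}
The norm bound is standard \cite[Theorem 4.4.5]{Ver}. By \cite[Theorem 3.1]{LPRT}, an $n'\times p$ matrix with $n'\ge(1+c)p$ and independent symmetric sub-Gaussian entries of variance at least one has least singular value at least $c\sqrt{n'}$, except with probability $e^{-cn'}$.

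Let $I$ be a set of $\lceil(1-\epsilon)n\rceil$ rows. Pair them up and apply this result to the differences within pairs. We get $\|X_I(t_0,b)\|\ge c\sqrt n\|b\|$. Also $|t_0|\sqrt{|I|}\le\|X_I(t_0,b)\|+C\sqrt n\|b\|$, so the least singular value of $X_I$ is at least $c\sqrt n$. For small $\epsilon$, a union bound gives this for all $I$, and it persists for $X'$. Finally, all but $\epsilon n$ entries of $X't$ are bounded by $CM/\sqrt\epsilon$, and $D$ is bounded below there.
\end{proof}

Since $D$ is even, the matrix in the lemma is the Hessian of the loss, whatever the labels. We use it through an elementary fact. Suppose $f$ is convex and $\nabla^2f\succeq cnI$ on the unit ball around $t_0$. Then
\begin{equation}\label{eq:stab}
\|t-t_0\|\le\|\nabla f(t)-\nabla f(t_0)\|/(cn)\quad\text{whenever the right side is less than }1,
\end{equation}
and $f$ has a minimizer if $\|\nabla f(t_0)\|<cn/2$.

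\begin{proof}[Proof of Theorem \ref{thm:lrt}]
Put the tested variables last and whiten with a block-triangular $L$. The design, with rows multiplied by $y_i$, is $X=(X_0,Z_1)$, where $Z_1\in\R^{n\times m}$ is standard Gaussian and independent of $X_0$. The hypothesis is that the coefficients of $Z_1$ vanish. By Theorem \ref{thm:scalar}, the restricted and the full MLE are bounded with probability tending to one, so Lemma \ref{lem:curv} applies around both.

Evaluate the vector $\psi$ and the diagonal matrix $D$ at the restricted fit, and set
\[
R=I-X_0(X_0^\top DX_0)^{-1}X_0^\top D,\qquad Q=DR,\qquad t_n=\tr Q/n,\qquad\xi=Z_1^\top\psi/\|\psi\|.
\]
Then $\xi\sim\N(0,I_m)$ is independent of $X_0$, and $\|\psi\|^2/n=\kappa/\nu_\star^2+o_P(1)$. Also $0\preceq Q\preceq I/4$, so $Z_1^\top QZ_1=nt_nI+O_P(\sqrt n)$. This matrix is a Schur complement of the Hessian. Hence $t_n\ge c$, and also $\|R\|\le C$, with probability tending to one.

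Take one Newton step from the restricted fit. Its last block is $\delta=(Z_1^\top QZ_1)^{-1}Z_1^\top\psi=O_P(n^{-1/2})$, and it changes the margins by $\Delta=RZ_1\delta$. Given $X_0$, the entries of $RZ_1$ are Gaussian with variance at most $\|R\|^2$. So $\|\Delta\|=O_P(1)$ and $\|\Delta\|_\infty=O_P(\sqrt{\log n/n})$.

The gradient at the new point is at most $\|X\|\|\Delta\|_\infty\|\Delta\|=O_P(\sqrt{\log n})$. By \eqref{eq:stab}, that point is within $O_P(\sqrt{\log n}/n)$ of the MLE, and its loss is within $O_P(\log n/n)$ of the minimum. The cubic remainder along the step is $O(\|\Delta\|_\infty\|\Delta\|^2)=o_P(1)$. Writing $\hat b_1$ for the last block of the MLE, we obtain
\[
2\,\mathrm{LLR}=\frac{\kappa}{\nu_\star^2t_n}\|\xi\|^2+o_P(1),\qquad\sqrt n\,\hat b_1=\frac{\sqrt\kappa}{\nu_\star t_n}\,\xi+o_P(1).
\]

By Theorem \ref{thm:main}, $\sqrt n\,\hat b_1/\sigma_\star\convd\N(0,I_m)$. So any subsequential limit $r$ of $\sqrt\kappa/(\nu_\star\sigma_\star t_n)$ is bounded, independent of $\xi$, and makes $r\xi_1$ standard normal. This forces $\E r^2=\E r^4=1$, hence $r=1$. Thus $t_n=\kappa/\lambda_\star+o_P(1)$, and $\kappa/(\nu_\star^2t_n)=\kappa\sigma_\star^2/\lambda_\star+o_P(1)$.
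\end{proof}

\section{Inference with estimated parameters}

For a large coefficient, an error of order $n^{-1/2}$ in the estimate of $\alpha_\star$ is not negligible, so consistency of that estimate is not enough. We use the following estimate and account for its fluctuations. Its first two steps follow \cite{SLOE,Bellec,PL}.

Let $\tilde\lambda$ be the unique root of $n^{-1}\sum_i\lambda D(\hat\eta_i)/(1+\lambda D(\hat\eta_i))=\kappa$. Put
\[
\xi_i=y_i\big(\hat\eta_i-\tilde\lambda\psi(\hat\eta_i)\big),\qquad\tilde a^2=\widehat{\var}(\xi)-\tilde\lambda^2\|\psi(\hat\eta)\|^2/p,\qquad\tilde a\ge0,
\]
where $\widehat{\var}$ and $\widehat{\cov}$ denote empirical moments. Let $(\tilde\beta_0,\tilde\gamma)$ solve
\begin{equation}\label{eq:moments}
\E\Big[\binom1U\big(2\rho'(\tilde\beta_0+\tilde\gamma U)-1\big)\Big]=\binom{\bar y}{\widehat{\cov}(y,\xi)/\tilde a},\qquad U\sim\N(0,1).
\end{equation}
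Set $\tilde\alpha=\tilde a/\tilde\gamma$ and $\tilde\beta=\hat\beta/\tilde\alpha$.

The estimate $\tilde\alpha$ is a functional of the empirical law of $(y_i,\hat\eta_i)$. Let $\phi$ be its influence function at the law of $(Y,\eta)$ under $\E_\star$. It is a linear combination of $1,h,y,\eta,\psi,y\eta,y\psi,\eta^2,\eta\psi,\psi^2$. Define
\[
\varsigma_\star^2=\alpha_\star^{-2}\cov_S\big((J^{-1}\Xi)_{a_1}+\gamma(\phi-\dot\phi^\top J^{-1}\Xi)\big).
\]

\begin{theorem}\label{thm:ci}
Suppose $(\kappa,\beta_0,\gamma)$ converges to a point of $\cR$ with $\gamma>0$. Let $X_c$ be the matrix of centered covariates. For deterministic $v=v(n)\ne0$, put
\[
\tilde V=\frac{\sigma_\star^2}{\alpha_\star^2}\,(n-p)\,v^\top(X_c^\top X_c)^{-1}v+\Big(\varsigma_\star^2-\frac{\sigma_\star^2}{\alpha_\star^2}\Big)\frac{(v^\top\tilde\beta)^2}{\tilde\gamma^2},
\]
with the starred constants evaluated at $(\kappa,\tilde\beta_0,\tilde\gamma)$, or at $(\kappa,0,\tilde\gamma)$ if $k=1$. Then
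\[
\sqrt n\,v^\top(\tilde\beta-\beta)/\tilde V^{1/2}\convd\N(0,1).
\]
\end{theorem}

\begin{proof}
Apply the recipe to the law of $(Y,\eta)$ under $\E_\star$. It returns $\lambda_\star$, and $\xi=a_{0\star}+a_{1\star}U+s_\star YG$, with $a_{0\star}=0$ if $k=1$. Here $YG$ is standard normal and independent of $(Y,U)$. So it returns $\tilde a=a_{1\star}>0$, and the right side of \eqref{eq:moments} is $(\E Y,\E YU)$. The left side of \eqref{eq:moments} is the gradient of a function with positive definite Hessian, hence injective with a smooth inverse. The recipe therefore returns $\beta_0$, $\gamma$ and $\alpha_\star$.

The equation for $\tilde\lambda$ has a positive first derivative and a bounded second derivative in $\lambda$. All later steps are smooth functions of $\tilde\lambda$ and of admissible averages. By Theorem \ref{thm:scalar}(ii) and the delta method, the estimates are consistent and
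\[
\sqrt n(\hat a_1/\tilde\alpha-\gamma)\convd\N(0,\varsigma_\star^2).
\]
The function $\varsigma_\star$ is continuous. It is also positive. Otherwise $\hat a_1/\tilde\alpha$ would distinguish $\gamma$ from $\gamma+n^{-1/2}$, for a fixed direction of $\beta$, with error probability tending to zero. That is impossible, since the two laws have bounded Kullback--Leibler divergence.

Normalize $v$ so that $\bar v=L^{-1}v$ is a unit vector. Then $\bar v_1=v^\top\beta/\gamma$, and by \eqref{eq:sphere}
\[
v^\top(\tilde\beta-\beta)=\bar v_1(\hat a_1/\tilde\alpha-\gamma)+(\hat s/\tilde\alpha)\,\bar v_{-1}^\top\Upsilon,
\]
with $\Upsilon$ independent of the other terms. After multiplication by $\sqrt n$, this is asymptotically normal with variance $V=\varsigma_\star^2\bar v_1^2+(\sigma_\star^2/\alpha_\star^2)(1-\bar v_1^2)\ge c$. Finally, $1/v^\top(X_c^\top X_c)^{-1}v\sim\chi^2_{n-p}$, so $\tilde V-V\to0$ in probability.
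\end{proof}

\section{Sub-Gaussian covariates}\label{sec:univ}

Now let $x_i=Lz_i$, where $L$ is invertible and $\Sigma=LL^\top$. The entries $z_{ij}$ are independent and centered, with unit variance and uniformly bounded sub-Gaussian norms. Put $\theta=L^\top\beta$ and $\hat\theta=L^\top\hat\beta$. We assume that the signal is delocalized:
\begin{equation}\label{eq:deloc}
\|\theta\|_\infty\le n^{-1/2+o(1)},\qquad\sum_j|\theta_j|^3=O(n^{-1/2}).
\end{equation}

\begin{theorem}\label{thm:univ}
Assume \eqref{eq:deloc}, and suppose $(\kappa,\beta_0,\gamma)$ converges to a point of $\cR$ with $\gamma>0$.

\emph{(i)} The MLE exists with probability tending to one. For every $\epsilon>0$, the quantities $\theta^\top\hat\theta/\gamma^2-\alpha_\star$, $\|P_{\theta^\perp}\hat\theta\|^2-\kappa\sigma_\star^2$ and, if $k=2$, $\hat\beta_0-a_{0\star}$ are $o_P(n^{-1/2+\epsilon})$.

\emph{(ii)} Let $v=v(n)\neq0$ be deterministic. Suppose that either
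\begin{enumerate}
\item[(a)] $\E z_{ij}^3=0$ for all $i,j$, or
\item[(b)] $L^{-1}v$ has at most $n^{1-2\epsilon}$ nonzero entries, for some fixed $\epsilon>0$.
\end{enumerate}
Then $\sqrt n\,v^\top(\hat\beta-\alpha_\star\beta)/(v^\top\mathcal Vv)^{1/2}\convd\N(0,1)$.
\end{theorem}

Condition (b) covers every coordinate $\hat\beta_j$ when the covariates are independent, or follow an autoregression of fixed order with independent innovations. The entries may be discrete and skewed, as standardized genotypes are. The proof is in Appendix \ref{app:univ}.

\section{Discussion}

For Gaussian covariates, the results above describe the MLE at the scale of its fluctuations for every coefficient vector, and they yield confidence intervals for every contrast when $\gamma$ stays away from zero.

Several questions are left open. We have proved $\omega_\star>\sigma_\star$ only for small $\kappa$, and we do not show that the rate $\sqrt{m/n}$ is optimal. Our constants are not uniform near the boundary of $\cR$. Theorem \ref{thm:univ}(ii) does not cover dense contrasts of skewed covariates. Our bound on the third-cumulant term does not vanish in that case, and we expect, but have not proved, a shift in the mean.

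\appendix

\section{The characteristic function of the scalar model}

Let $j=k+2$ and $F=(\Xi,B-\kappa)\in\R^{j+1}$. For $t\in\R^j\times[-\pi,\pi]$ and $|\xi|\le1$, put
\[
\hat\mu(t,\xi)=\E_\vartheta e^{\ii t^\top F+\ii\xi\phi},\qquad\hat A(t,\xi)=\E_\vartheta\big[Ae^{\ii t^\top F+\ii\xi\phi}\big].
\]
All bounds below are uniform over compact sets of $(\vartheta,\kappa,\beta_0,\gamma)$, and over $\phi$ with a given admissibility constant. All moments of $F$, $A$ and $\phi$ are bounded.

\begin{lemma}\label{lem:cf}
\emph{(i)} $|\hat\mu(t,\xi)|\le C|t|^{-1/32}$.
\emph{(ii)} $\cov_\vartheta F\succeq cI$. For each $\delta>0$ there is $c>0$ such that $|\hat\mu|\le1-c$ when $|t|\ge\delta$ and $|\xi|\le c$.
\emph{(iii)} For small $\delta$ and $|t|,|\xi|\le\delta$, we have $|\hat\mu|\le\exp(-c|t|^2+C\xi^2)$.
\end{lemma}

\begin{proof}
Since $dG/dg=1+\lambda D(\eta)$, the conditional density of $(g,B)$ given $(Y,U)$ is
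\begin{equation}\label{eq:tilt}
\varphi(g-u)\,(\lambda D(\eta))^B,
\end{equation}
where $\varphi$ is the standard normal density.

(i) Condition on $(Y,U)$, fix the value of $B$, and integrate in the variable $x=\psi(\eta)\in(0,1)$. With $e(x)=x\log((1-x)/x)$, the phase $t^\top F$ is a constant plus $P(x)=c_1x+c_2x^2+c_3e(x)$, where
\[
c_1=\nu\,w^\top(t_{1:k}-t_{k+1}a/s),\qquad c_2=\nu^2(t_{k+2}-t_{k+1})/2,\qquad c_3=\nu t_{k+1}/s.
\]
By \eqref{eq:tilt}, the amplitude is $\varpi=s^{-1}\varphi(g-u)(\lambda D)^Be^{\ii\xi\phi}/D$. Since $1/D\le4e^{|\eta|}$, we have $V_0:=\sup|\varpi|+\int|\varpi'|\le Ce^{C|U|}$.

Van der Corput's lemma \cite[Section VIII.1.2]{Stein} bounds $|\int e^{\ii P}\varpi|$ by $CV_0K^{-1/r}$ on an interval where $|P^{(r)}|\ge K$, provided $P'$ is monotone if $r=1$. Let $T=\max|c_l|$ be large, and restrict to $[T^{-1/8},1-T^{-1/8}]$, at cost $2V_0T^{-1/8}$. There $|e'|+|e''|\le CT^{1/4}$. Also
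\[
e''''(x)=-2x^{-3}-2(1-x)^{-3}-6(1-x)^{-4}\le-2,
\]
so $P'$ has at most three monotone pieces. There are three cases.
\begin{itemize}
\item If $|c_3|\ge T^{1/4}$, then $|P''''|\ge T^{1/4}$.
\item If $|c_3|<T^{1/4}$ and $|c_2|\ge T^{3/4}$, then $|P''|\ge T^{3/4}$.
\item Otherwise $|c_1|=T$ and $|P'|\ge T/2$.
\end{itemize}
In each case the integral is at most $CV_0T^{-1/16}$.

For large $|t|$, either $|c_2|+|c_3|\ge c|t|$, or $|c_1|\ge c|t||w^\top\bar t|$ for a unit vector $\bar t$ depending only on $t$ and $\vartheta$. As $\mathbb P(|w^\top\bar t|\le\epsilon)\le C\epsilon$, we have $T\ge c|t|^{1/2}$ outside an event of probability $C|t|^{-1/2}$. This proves (i).

(ii) Suppose $t^\top F$ is almost surely constant, or constant modulo $2\pi$. The density \eqref{eq:tilt} is positive, so $P$ is constant for almost every $w$. Hence $t_{1:j}=0$, and then $t=0$. Now use compactness, part (i), and $|\hat\mu(t,\xi)-\hat\mu(t,0)|\le C|\xi|$.

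(iii) This follows from (ii) and $|\hat\mu|^2=1-\var(t^\top F+\xi\phi)+O(|t|^3+|\xi|^3)$.
\end{proof}

Expand $\det(\sum_iA_i)$ multilinearly in its $j$ columns. All but $O(n^{j-1})$ of the $n^j$ terms involve distinct indices, so
\begin{equation}\label{eq:multi}
n^{-j}\,\E_\vartheta\Big[\Phi\det\Big(\sum_iA_i\Big)e^{\ii t^\top\sum_iF_i}\Big]=\det(\hat A)\,\hat\mu^{\,n-j}+O(n^{-1})|\hat\mu|^{n-j}.
\end{equation}
For $n\ge150$ this is integrable in $t$. By Fourier inversion, the measure in Proposition \ref{prop:exact} has a density $q_\Phi(\vartheta;x)$. This density is jointly continuous, and bounded in $x$, locally uniformly in $\vartheta$. The same holds if the determinant is replaced by $\det(\sum_iB_i\tilde w_i\tilde w_i^\top)$.

\section{Proof of Proposition \ref{prop:exact}}\label{app:exact}

Let $d=p-1$, let $W$ and $Z$ have rows $w_i$ and $z_i$, and let $\varphi_\epsilon$ be the $\N(0,\epsilon^2I)$ density in any dimension.

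\emph{Step 1: change of variables.} For a general $(a,b)$, put $\eta=Wa+Zb$ and $\psi=\psi(\eta)$. Let $T(a,b)=\chi(a,\|b\|,\sqrt p/\|\psi\|)\,\Phi$, with $\Phi$ evaluated at $(y_i,U_i,\eta_i)$. Almost surely $\nabla^2\cL\succ0$ everywhere, so $\nabla\cL$ is a diffeomorphism onto an open set. The function $\tilde T=T\circ(\nabla\cL)^{-1}$, extended by zero, is continuous with compact support, and
\[
I_\epsilon:=\int T\,\varphi_\epsilon(\nabla\cL)\det\nabla^2\cL\;da\,db=\int\tilde T\varphi_\epsilon .
\]
Thus $|I_\epsilon|\le\sup|\chi|$, and $I_\epsilon\to\tilde T(0)$ as $\epsilon\to0$. The expectation we want is therefore $\lim\E I_\epsilon$.

\emph{Step 2: integrating out $d-1$ columns.} By rotation invariance we may use polar coordinates in $b$ and take $b=se_1$. Write $Z=(g,Z')$ and $V=(W,g)$. Then $\eta=Wa+sg$ and $\nabla\cL=-(V^\top\psi,Z'^\top\psi)$.

Condition on $(y_i,U_i,g_i)_{i\le n}$ and put $r_\epsilon=\|\psi\|^2+\epsilon^2$. The density of a column $z$ of $Z'$, multiplied by $\varphi_\epsilon(z^\top\psi)$, equals $(2\pi r_\epsilon)^{-1/2}$ times the density of $\N(0,\Pi)$, where $\Pi=I-\psi\psi^\top/r_\epsilon$. By the Cauchy--Binet formula,
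\[
\det\nabla^2\cL=\sum_{|I|=N}D_I\det(V_I,Z'_I)^2,\qquad D_I=\prod_{i\in I}D(\eta_i).
\]
Let the columns of $Z'$ be independent $\N(0,\Pi)$, and let $\Pi_I$ be the principal submatrix on $I$. Whitening and Gram--Schmidt give
\[
\E\det(V_I,Z_I')^2=(d-1)!\,\det(\Pi_I)\det(V_I^\top\Pi_I^{-1}V_I).
\]
With $\varrho=\|\psi_{I^c}\|^2+\epsilon^2$, we have $\det\Pi_I=\varrho/r_\epsilon$ and $\Pi_I^{-1}=I+\psi_I\psi_I^\top/\varrho$. By the Schur complement formula, the last display equals $(d-1)!\,r_\epsilon^{-1}\{\Delta_I+\epsilon^2\det(V_I^\top V_I)\}$, where
\[
\Delta_I=\det\begin{pmatrix}V_I^\top V_I&-V_I^\top\psi_I\\ \psi_I^\top V_I&\|\psi_{I^c}\|^2\end{pmatrix}.
\]
Collecting the factors,
\begin{equation}\label{eq:Ieps}
\E I_\epsilon=c_p\int s^{d-1}\,\E\Big[T\,\varphi_\epsilon(V^\top\psi)\,r_\epsilon^{-p/2}\sum_{|I|=N}D_I\{\Delta_I+\epsilon^2\det(V_I^\top V_I)\}\Big]da\,ds.
\end{equation}
Here, by the duplication formula,
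\[
c_p=\frac{2\pi^{d/2}}{\Gamma(d/2)}\,\frac{(d-1)!}{(2\pi)^{(d-1)/2}}=2^{p/2}\Gamma(p/2).
\]

\emph{Step 3: change of measure.} Fix any $\nu>0$, and identify $I$ with $\{i:B_i=1\}$. We have $\varphi(g)=\varphi(g-u)e^{-gu+u^2/2}$. By \eqref{eq:tilt}, for any integrable function $H$ of $(y_i,U_i,g_i)_{i\le n}$ and $I$,
\[
\E\sum_{|I|=N}D_IH=(s\nu)^{-N}\,\E_\vartheta\Big[He^{-\nu g^\top\psi+\nu^2\|\psi\|^2/2};\ \sum_iB_i=N\Big].
\]
Moreover $\det(\sum_iA_i)=\nu^2\Delta_I$. The vector $\sum_i\Xi_i$ is an affine function $x(t,r)$ of $(t,r)=(V^\top\psi,\|\psi\|^2)$, with Jacobian $\nu^{k+3}/2$. So the law of $(t,r)$, weighted by $\Phi\sum_ID_I\Delta_I$, has the continuous density
\begin{equation}\label{eq:R}
R(t,r)=\tfrac12\,\nu^{k+1}(s\nu)^{-N}e^{-\nu t_{k+1}+\nu^2r/2}\,q_\Phi(\vartheta;x(t,r)),
\end{equation}
whatever the choice of $\nu$.

On the support of $\chi$, the variables $(a,s)$ and $r$ range over compact sets, with $s,r\ge c$. Taking $\nu=1$ shows that $|R|\le Ce^{|t|}$ there. The same bound holds with $\det(V_I^\top V_I)$ in place of $\Delta_I$, so the $\epsilon^2$ term in \eqref{eq:Ieps} disappears in the limit. Hence
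\[
\lim_{\epsilon\to0}\E I_\epsilon=c_p\int s^{d-1}\chi(a,s,\sqrt{p/r})\,r^{-p/2}R(0,r)\,dr\,da\,ds .
\]
Substitute $r=p/\nu^2$, so that $|dr|=2p\nu^{-3}d\nu$, and use this same $\nu$ in \eqref{eq:R}. Then $x=0$. Since $N=p+k-1$, the powers of $s$ and $\nu$ combine to $s^{-k-1}\nu^{-1}$, and the constant is $c_pe^{p/2}p^{1-p/2}=C_p$. \qed

\section{Proof of Theorem \ref{thm:scalar}}\label{app:scalar}

Let $\mu(\vartheta)=\E_\vartheta F$ and $\Lambda(\vartheta)=\cov_\vartheta F$, and let $\varphi_\Lambda$ denote the $\N(0,\Lambda)$ density. The conditions $\sum\Xi_i=0$ and $\sum B_i=N$ say that $\sum F_i=(0,k-1)$. So
\begin{equation}\label{eq:inv}
q_\Phi(\vartheta)=(2\pi)^{-j-1}\int_{\R^j\times[-\pi,\pi]}e^{-\ii(k-1)t_{j+1}}\,\E_\vartheta\Big[\Phi\det\Big(\sum_iA_i\Big)e^{\ii t^\top\sum_iF_i}\Big]dt .
\end{equation}

\emph{Part (i).} Take $\Phi=1$. By \eqref{eq:multi} and Lemma \ref{lem:cf}, the region $|t|\ge\delta$ contributes $O(e^{-cn})$. In the remaining region, replace $t$ by $t/\sqrt n$, and expand $\log\hat\mu$ to third order and the other factors to first order. For small $\delta$, the integrand divided by $n^j$ becomes
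\[
e^{\ii\sqrt n\,t^\top\mu}\Big\{e^{-t^\top\Lambda t/2}\big(\det\E_\vartheta A+n^{-1/2}P(\ii t)\big)+O(n^{-1}e^{-c|t|^2})\Big\},
\]
where $P$ is a cubic polynomial with bounded coefficients. Integrating, we get for another such polynomial $\tilde P$ that
\[
n^{(1-j)/2}q_1(\vartheta)=\varphi_\Lambda(x)\big(\det\E_\vartheta A+n^{-1/2}\tilde P(x)\big)+O(n^{-1}),\qquad x=-\sqrt n\,\mu(\vartheta).
\]

Now let $\vartheta=\vartheta_\star+\zeta/\sqrt n$ with $|\zeta|\le\log n$. Since $\mu(\vartheta_\star)=0$, we have $x=-\dot\mu\zeta+O(|\zeta|^2/\sqrt n)$, where the Jacobian $\dot\mu$ has $J$ as its first $j$ rows. Stirling's formula gives $C_p=\sqrt{4\pi p}\,(1+O(1/p))$, and \eqref{eq:J} gives $|\det J|=s_\star^{-k-1}\nu_\star^{-1}\det\bar A$. By Proposition \ref{prop:exact}, the density of $\sqrt n(\hat\vartheta-\vartheta_\star)$ on the event that the MLE exists is therefore
\[
f_n(\zeta)=\sqrt{4\pi\kappa}\,|\det J|\,\varphi_{\Lambda(\vartheta_\star)}(\dot\mu\zeta)+O\big(n^{-1/2}e^{-c|\zeta|^2}+n^{-1}\big).
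\]

To identify the leading term, note that $S=\Xi_{k+1}-\Xi_{k+2}+B-\kappa$. So $F\mapsto(\Xi,S)$ is a linear map with determinant one. Because $\E_\vartheta S\equiv0$, it sends $\dot\mu\zeta$ to $(J\zeta,0)$. Because $\var_\star S=2\kappa$,
\[
\varphi_{\Lambda(\vartheta_\star)}(\dot\mu\zeta)=(4\pi\kappa)^{-1/2}\varphi_{\cov_S(\Xi)}(J\zeta).
\]
The leading term of $f_n$ is thus exactly $\varphi_\Omega(\zeta)$, and $\int_{|\zeta|\le\log n}|f_n-\varphi_\Omega|\le C/\sqrt n$. Since $\varphi_\Omega$ has mass $1-O(1/n)$ on this ball, all other outcomes, including nonexistence of the MLE, have total probability $O(1/\sqrt n)$. This proves (i).

\emph{Part (ii).} Use Proposition \ref{prop:exact} with $\xi=n^{-1/2}$ and the function $\phi_n-\E_\star\phi_n$. Fix $\zeta$ and rescale $t$ as before. By \eqref{eq:tilt}, the density of $(Y,U,\eta)$ is smooth in $\vartheta$, so $\sqrt n(\E_\vartheta\phi_n-\E_\star\phi_n)\to\dot\phi^\top\zeta$. By \eqref{eq:multi}, the integrand of \eqref{eq:inv} divided by $n^j$ converges to
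\[
\det\bar A\,\exp\big(\ii t^\top\dot\mu\zeta+\ii\dot\phi^\top\zeta-\tfrac12\var_\star(t^\top F+\phi)\big).
\]
Lemma \ref{lem:cf} provides domination. Let $(\Xi^\circ,S^\circ,\phi^\circ)$ be a centered Gaussian vector with the covariance of $(\Xi,S,\phi)$. Then the weighted density converges, boundedly on compact sets, to
\[
\varphi_\Omega(\zeta)\,e^{\ii\dot\phi^\top\zeta}\,\E\big[e^{\ii\phi^\circ}\mid\Xi^\circ=-J\zeta,\ S^\circ=0\big].
\]
Multiply by $e^{\ii b^\top\zeta}$ for a fixed vector $b$ and integrate, using the tightness from part (i). The limit is the characteristic function at $(b,1)$ of $(-J^{-1}\Xi^\circ,\ \phi^\circ-\dot\phi^\top J^{-1}\Xi^\circ)$ given $S^\circ=0$. Since $\phi$ may be multiplied by any constant, (ii) follows. \qed

\section{Proof of Theorem \ref{thm:univ}}\label{app:univ}

We work with the design $X=Z$ or $X=(\mathbf 1,Z)$, where $Z=(z_{ij})$, and with the coefficient vector $\theta$. Let $\check\theta\in\R^N$ minimize the negative log-likelihood plus half the squared norm of the parameter. It always exists. By Lemma \ref{lem:curv} and \eqref{eq:stab}, outside an event of exponentially small probability, if either $\check\theta$ or the MLE is bounded then both exist and they differ by $O(1/n)$. So it suffices to study $\check\theta$. We put $\delta=\max(\|\theta\|_\infty,n^{-1/2}\log n)=n^{-1/2+o(1)}$.

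\subsection{A comparison lemma}

For $\cJ\subset\{1,\dots,p\}$ and $t\in[0,1]$, form $Z_t$ by replacing $z_{ij}$, for $j\in\cJ$, with $\sqrt{1-t}\,z_{ij}+\sqrt t\,g_{ij}$, where the $g_{ij}$ are independent standard normals. Draw the labels from the logistic model with design $Z_t$. Let $\cJ_3$ be the set of $j\in\cJ$ such that $\E z_{ij}^3\ne0$ for some $i$.

\begin{lemma}\label{lem:compare}
Let $f=f_0(KQ(\check\theta))\,\chi(\|\check\theta\|^2)$. Here $f_0$ and $\chi$ are fixed smooth functions with compact support, $1\le K\le\sqrt n$, and $Q$ is a polynomial of degree at most two with $\|\nabla Q(0)\|+\|\nabla^2Q\|\le C$. Uniformly in $t\in(0,1)$,
\[
\frac d{dt}\E f=\E[f\,\mathsf M_t]+O\Big(n^{o(1)}\big(K|\cJ_3|^{1/2}n^{-1}+n^{-1/2}\big)\Big),
\]
where $\mathsf M_t$ is centered and has sub-Gaussian norm at most $C\sqrt n\sum_{j\in\cJ_3}|\theta_j|^3$.
\end{lemma}

\begin{proof}
Choose $M$ so that $f=0$ when $\|\check\theta\|\ge M$. Let $\mu=X\check\theta$, let $r_i=-y_i\psi(y_i\mu_i)$, and let $H=X^\top DX+I$ with $D=\diag(D(\mu))$. Then $X^\top r+\check\theta=0$.

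\emph{Step 1: delocalization.} Let $r^{[j]}$ be the vector $r$ for the fit without column $j$. Given the labels and the other columns, $r^{[j]}$ is fixed and the entries of column $j$ are independent. Since $\log\rho'$ is $1$-Lipschitz, their laws are tilted by factors $e^{O(|\theta_j|(1+|z|))}$. So they remain sub-Gaussian, with means $O(|\theta_j|)$. By Hoeffding's inequality,
\[
\Big|\sum_i(Z_t)_{ij}\,r_i^{[j]}\Big|\le Cn\delta\quad\text{for all }j,
\]
with probability at least $1-e^{-c\log^2n}$.

Let $\mathcal G$ be the event that this holds, that Lemma \ref{lem:curv} holds for $Z_t$ with radius $M+1$, and that all $|z_{ij}|$ and $|g_{ij}|$ are at most $\frac12\log n$. The sum above is the only nonzero entry of the gradient at the fit without column $j$. So on $\mathcal G$, by \eqref{eq:stab}, $\|\check\theta\|\le M$ implies $|\check\theta_j|\le C\delta$. The implication survives if entry $(i,j)$ is moved anywhere in $[-\log n,\log n]$, since this does not change $r^{[j]}$.

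\emph{Step 2: pointwise derivative bounds.} Fix $(i,j)$, and let a superscript $(m)$ denote the $m$th derivative in that entry, with the labels fixed. Differentiation gives
\begin{gather}
\mu^{(m)}=X\check\theta^{(m)}+m\,\check\theta_j^{(m-1)}e_i,\qquad r^{(m)}=D\mu^{(m)}+R_m,\label{eq:d1}\\
H\check\theta^{(m)}=-X^\top\big(R_m+mD_{ii}\,\check\theta_j^{(m-1)}e_i\big)-m\,r_i^{(m-1)}e_j.\label{eq:d2}
\end{gather}
Here $R_1=0$. In general $R_m$ is a finite sum of entrywise products of a bounded vector with two or more vectors $\mu^{(m_1)},\mu^{(m_2)},\dots$, whose orders add up to $m$.

Work on $\mathcal G\cap\{\|\check\theta\|\le M\}$, where $\|H^{-1}\|\le C/n$ and $\|X\|\le C\sqrt n$. Starting from $|\check\theta_j|\le C\delta$ and $|r_i|\le1$, induction gives, for $1\le m\le5$,
\begin{equation}\label{eq:pt}
|\check\theta_j^{(m-1)}|+\|R_m\|+\sqrt n\|\check\theta^{(m)}\|+\|\mu^{(m)}\|+\|r^{(m)}\|\le C\delta^m .
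\end{equation}

\emph{Step 3: averaged derivative bounds.} Let $\langle\cdot\rangle$ denote the root mean square over all $(i,j)$. We claim that for every index $l$, and every unit vector $v$ not depending on $(i,j)$,
\begin{equation}\label{eq:avg}
\langle\sqrt n\,v^\top\check\theta^{(m)}\rangle+\langle\mu_l^{(m)}\rangle\le C\delta^mn^{-1/2}.
\end{equation}
The vectors $\mathsf a=\sqrt nXH^{-1}v$ and $\mathsf b=nH^{-1}v$ have bounded norm. By \eqref{eq:d2}, \eqref{eq:pt} and Cauchy--Schwarz,
\[
|\sqrt n\,v^\top\check\theta^{(m)}|\le C\delta^m(|\mathsf a_i|+|\mathsf b_j|)+C\sum_{1\le m'<m}\delta^{m-m'}\Big(\sum_l\mathsf a_l^2\,(\mu_l^{(m')})^2\Big)^{1/2}.
\]
So the first bound in \eqref{eq:avg} follows from the second at lower orders. The second then follows from \eqref{eq:d1}, by taking $v$ parallel to row $l$ of $X$. This proves the claim.

We have $Q(\check\theta)^{(m)}=\nabla Q(\check\theta)^\top\check\theta^{(m)}+O(\delta^m/n)$, and likewise for $\|\check\theta\|^2$. The chain rule now gives, on $\mathcal G$ and for $1\le m\le5$,
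\begin{equation}\label{eq:fbound}
|f^{(m)}|\le C\delta^m,\qquad\langle f^{(m)}\rangle\le CK\delta^m/n.
\end{equation}
The first bound persists when entry $(i,j)$ is moved within $[-\log n,\log n]$. Off $\mathcal G$, since $H\succeq I$ and $\|\check\theta\|^2\le2n$, all these derivatives are bounded by a polynomial in $n+\|X\|$. So $\mathcal G^c$ contributes less than any power of $1/n$ below.

\emph{Step 4: cumulant expansion.} Let $\bar f(Z_t)=\sum_y\mathbb P(y\mid Z_t)f$. Then
\begin{equation}\label{eq:leib}
\partial_{ij}^m\bar f=\sum_y\mathbb P(y\mid Z_t)\sum_{l=0}^m\binom ml\theta_j^{\,l}\,\varepsilon_{i,l}\,f^{(m-l)} .
\end{equation}
Here $\varepsilon_{i,l}$ is the $l$th derivative of the likelihood of $y_i$ in its linear predictor, divided by that likelihood. These variables are bounded. For $l\ge1$ they are centered and independent over $i$, given $Z_t$.

Let $z$ have mean zero, unit variance and cumulants $\kappa_3,\kappa_4$. Taylor expansion at zero gives
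\[
\E[z\phi(z)]=\E\phi'(z)+\frac{\kappa_3}2\E\phi''(z)+\frac{\kappa_4}6\E\phi'''(z)+O\Big(\E\Big[(1+|z|^5)\sup_{|x|\le|z|}|\phi''''(x)|\Big]\Big).
\]
Apply this, and Gaussian integration by parts, to
\[
\frac d{dt}\E\bar f=\frac12\sum_{i}\sum_{j\in\cJ}\E\Big[\Big(\frac{g_{ij}}{\sqrt t}-\frac{z_{ij}}{\sqrt{1-t}}\Big)\partial_{ij}\bar f\Big].
\]
The second derivatives cancel, leaving
\[
-\sum_i\sum_{j\in\cJ}\Big(\frac{\sqrt{1-t}}4\,\kappa_{3,ij}\,\E\partial_{ij}^3\bar f+\frac{1-t}{12}\,\kappa_{4,ij}\,\E\partial_{ij}^4\bar f\Big)+O(n^2\delta^5).
\]
For the remainder we used \eqref{eq:fbound} and \eqref{eq:leib}, together with the fact that moving one entry by at most $2\log n$ changes $\mathbb P(y\mid Z_t)$ by a bounded factor. We have $n^2\delta^5=n^{-1/2+o(1)}$.

Now insert \eqref{eq:leib}, and first take the terms in which $f$ is differentiated. By \eqref{eq:fbound} and Cauchy--Schwarz, they contribute $O(nK\delta^4)$ at fourth order and $O(\sqrt{n|\cJ_3|}\,K\delta^3)$ at third order. The fourth-order term with $f$ undifferentiated is $O(\sqrt n\,p\,\delta^4)$, by orthogonality of the $\varepsilon_{i,4}$. These three bounds are within the stated error. What remains is $\E[f\mathsf M_t]$, with
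\[
\mathsf M_t=-\frac{\sqrt{1-t}}4\sum_i\varepsilon_{i,3}\sum_{j\in\cJ_3}\kappa_{3,ij}\theta_j^3 .
\]
Hoeffding's inequality bounds its sub-Gaussian norm.
\end{proof}

\subsection{Completion of the proof}

Choose $M$ so that, for the Gaussian design, $\|\check\theta\|\le M-1$ with probability tending to one. Choose $\chi$ with values in $[0,1]$ so that $\chi(\|\check\theta\|^2)$ is one for $\|\check\theta\|\le M-1$ and zero for $\|\check\theta\|\ge M$.

\emph{Part (i).} Let $K=n^{1/2-\epsilon}$ with $0<\epsilon<1/2$. We prove a transfer principle: \emph{if $KQ(\check\theta)\to0$ in probability for the Gaussian design, then the same holds for $Z$, and $\mathbb P(\|\check\theta\|\le M)\to1$.}

Take $\cJ=\{1,\dots,p\}$, and let $0\le f_0\le1$ equal one near zero. Put $u(t)=1-\E f$, so that $u(1)\to0$. By \eqref{eq:deloc}, $\mathsf M_t$ has bounded sub-Gaussian norm. Hence, for every $R\ge1$, Lemma \ref{lem:compare} gives
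\[
|u'(t)|\le\E[(1-f)|\mathsf M_t|]+o(1)\le Ru(t)+Ce^{-cR^2}+o(1).
\]
By Gronwall's inequality, $\limsup u(0)\le Ce^{R-cR^2}$. Letting $R\to\infty$ gives $u(0)\to0$. As the support of $f_0$ can be arbitrarily small, the principle follows. Part (i) is a consequence of it and Theorem \ref{thm:scalar}.

\emph{Part (ii).} Normalize $v$ so that $\bar v=L^{-1}v$ is a unit vector. Take $K=\sqrt n$ and $Q(\check\theta)=\bar v^\top(\check\theta-\alpha_\star\theta)$, ignoring the intercept coordinate. By the transfer principle, the factor $\chi$ equals one with probability tending to one, for each design that we consider.

In case (a), take $\cJ=\{1,\dots,p\}$. Then $\cJ_3$ is empty, so $\E f$ changes by $o(1)$ between $t=0$ and $t=1$. Theorem \ref{thm:main} gives the result.

In case (b), we may assume $\epsilon\le1/4$. Let $\cJ$ consist of the support of $\bar v$ and the indices of the $\lceil n^{1-\epsilon}\rceil$ largest $|\theta_j|$. Then $m:=|\cJ|\asymp n^{1-\epsilon}$. By Lemma \ref{lem:compare}, making the columns in $\cJ$ Gaussian changes $\E f$ by at most $n^{-\epsilon/2+o(1)}$. So we may assume that these columns are Gaussian.

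Let $\theta_\cJ$ be $\theta$ with its entries outside $\cJ$ set to zero, and let $e=\theta_\cJ/\|\theta_\cJ\|$. Let $P$ project onto the vectors that are supported on $\cJ$ and orthogonal to $e$. Then
\begin{equation}\label{eq:split}
\sqrt n\,Q(\check\theta)=\sqrt n\,\bar v^\top P\check\theta+(\bar v^\top e)\,\sqrt n\,e^\top(\check\theta-\alpha_\star\theta).
\end{equation}
We have $|\bar v^\top\theta|\le n^{-\epsilon+o(1)}$ and $\|\theta_\cJ\|\ge cn^{-\epsilon/2}$, so $|\bar v^\top e|\le n^{-\epsilon/2+o(1)}$.

For a fully Gaussian design, \eqref{eq:sphere} and Theorem \ref{thm:scalar} show that both
\[
e^\top(\check\theta-\alpha_\star\theta)\qquad\text{and}\qquad\|P\check\theta\|^2-(m-1)\sigma_\star^2/n
\]
are $O_P(n^{-1/2})$. By the transfer principle, both are $o_P(n^{-1/2+\epsilon/4})$ for the present design. So the second term of \eqref{eq:split} tends to zero, and $n\|P\check\theta\|^2/(m-1)=\sigma_\star^2+o_P(1)$.

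Finally, the columns in $\cJ$ are Gaussian, so the law of the data is invariant under rotations of these columns that fix $e$. Hence $P\check\theta$ is spherically symmetric in the $(m-1)$-dimensional range of $P$. Since $\|P\bar v\|\to1$, the first term of \eqref{eq:split}, divided by $\sigma_\star$, converges to $\N(0,1)$. Since $\bar v^\top\theta\to0$, we also have $v^\top\mathcal Vv=\sigma_\star^2+o(1)$. \qed

\end{document}
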